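\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\,{\rm sech}}

\begin{document}

\begin{titlepage}

\vspace*{2.5cm}

\begin{center}
{\Large \bf Fermion Energies for Arbitrarily Many Solitons\\
in 1+1 Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2.5ex}

\centerline{\bf Abstract}

\bigskip

We study the fermion levels near zero energy in a (1+1)-dimensional background
of $N$ alternating solitons and antisolitons at arbitrary positions. We reduce
the Dirac equation exactly to an $N\times N$ tridiagonal problem. The inverse
of each level differs from the inverse of the corresponding eigenvalue of an
explicit hopping matrix by at most a fixed length, which depends neither on $N$
nor on the positions. For well-separated solitons, this determines every
near-zero level, however small, with an exponentially small relative error that
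is uniform in $N$. For a soliton-antisoliton pair, we obtain the energy as a
convergent series, and we evaluate it in closed form through third order in the
tunneling amplitude, for every ratio of the fermion and boson masses. The known
variational formula has the right leading term, but its first correction is
right only when the boson mass is twice the fermion mass.

\end{titlepage}

\newpage

A Dirac fermion in 1+1 dimensions has a zero-energy mode on an isolated soliton
of the scalar field that gives it mass~\cite{ref-jackiw}. When several solitons
are present, their modes mix and move away from zero energy.
Altschul~\cite{ref-altschul} estimated the splitting for a soliton-antisoliton
pair, using a superposition of the one-soliton modes as a trial state, and this
approach has since been applied to three solitons~\cite{ref-karki}. Choi and
Lee~\cite{ref-choi} found the leading term for an asymmetric pair, and Chu and
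Vachaspati~\cite{ref-chu} gave a variational bound and numerical results. The
sharpest rigorous result that we know of is due to Lu, Watson, and
Weinstein~\cite{ref-lu}. They considered a fixed number of solitons with compact
cores and a large common spacing $d$, and they showed that the levels are the
eigenvalues of a tridiagonal matrix, up to an absolute error
${\cal O}(e^{-2md})$, where $m$ is the fermion mass. They also indicated that
their method extends to other spacings and profiles. However, an absolute error
cannot resolve levels that lie below it, and such levels occur already for four
unequally spaced solitons. Relative asymptotics for all the small eigenvalues
are known in the related semiclassical problem, but for a fixed potential as
$\hbar\rightarrow0$~\cite{ref-helffer}.

We shall derive inequalities that control the relative error of every near-zero
level, with constants independent of the number and positions of the solitons.
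For equal spacing, they reduce the absolute error to ${\cal O}(de^{-3md})$,
which is the best possible order. We shall then solve the two-soliton problem by
a convergent series and calculate the corrections to the leading splitting.

The Hamiltonian for a fermion in a static scalar potential $U(x)$ is
\begin{equation}
\label{eq-H}
H=\left[
\begin{array}{cc}
0 & -\partial_{x}+U \\
\partial_{x}+U & 0
\end{array}
\right].
\end{equation}
Since $\sigma_{3}H\sigma_{3}=-H$, the spectrum is symmetric about zero. We place
antisolitons at the odd-numbered and solitons at the even-numbered points of a
sequence $x_{1}<\cdots<x_{N}$, with $N\geq2$. We write $d_{j}=x_{j+1}-x_{j}$ for
the spacings, $d$ for the smallest of them, and $L=x_{N}-x_{1}$. With
$x_{0}=-\infty$ and $x_{N+1}=\infty$, the line is divided into cells
$I_{j}=(x_{j},x_{j+1})$, $0\leq j\leq N$. We also define $W$ by $W'=U$, and we
set $w=(-1)^{j}U$ on $I_{j}$.

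We shall assume that $U$ is real and bounded, that $w\rightarrow m$ as
$|x|\rightarrow\infty$, and that there is a constant $b\geq1$ for which
\begin{equation}
\label{eq-hyp}
\int_{y}^{x}dz\,w(z)\geq m(x-y)-\ln b
\end{equation}
whenever $y<x$ lie in the same cell. This says that $U$ stays near the
appropriate vacuum value, apart from cores of bounded size. The solitons need
not be identical or symmetric. Our error estimates will involve the length
\begin{equation}
\ell\equiv\frac{b}{m}.
\end{equation}
The continuum lies at $|E|\geq m\geq1/\ell$.

Our principal example is the superposition of $\phi^{4}$ solitons,
\begin{equation}
\label{eq-U}
U(x)=m+m\sum_{i=1}^{N}(-1)^{i}\left\{1+\tanh\left[\frac{\mu}{2}(x-x_{i})\right]
\right\},
\end{equation}
where $\mu$ is the boson mass. For $N=2$, this is the background
of~\cite{ref-altschul}. Let $n\equiv2m/\mu$, and let $W_{0}$ be a continuous
function with slope $(-1)^{j}m$ on $I_{j}$. Integrating (\ref{eq-U}) gives
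\begin{equation}
\label{eq-W}
W(x)=W_{0}(x)+n\sum_{i=1}^{N}(-1)^{i}h(x-x_{i}),\qquad
h(y)\equiv\ln\left(1+e^{-\mu|y|}\right).
\end{equation}
For $x$ in $I_{j}$, the terms with $i\leq j$ and those with $i>j$ form two
alternating sums of decreasing terms, and their leading terms have opposite
signs. Hence $|W-W_{0}|\leq n\ln2$, and (\ref{eq-hyp}) holds with $b=4^{n}$, for
every $N$ and all positions.

We shall not work with the zero modes of the isolated solitons. Instead, we take
the exact zero-energy solutions in the full background and cut them off at the
neighboring solitons. For $x_{j-1}<x<x_{j+1}$, let
\begin{equation}
\chi_{j}=\frac{e^{-W}}{\sqrt{Z_{j}}}\left[\begin{array}{c}1\\0\end{array}\right]
\quad(j\mbox{ even}),\qquad
\chi_{j}=\frac{e^{W}}{\sqrt{Z_{j}}}\left[\begin{array}{c}0\\1\end{array}\right]
\quad(j\mbox{ odd}),
\end{equation}
and let $\chi_{j}=0$ elsewhere. The normalization integrals
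\begin{equation}
Z_{j}=\int_{x_{j-1}}^{x_{j+1}}dx\,\exp\left[-2(-1)^{j}W(x)\right]
\end{equation}
are finite by (\ref{eq-hyp}). These states are exactly orthonormal, because
nearest neighbors occupy different spinor components and all other pairs have
disjoint supports. So the map $Xc\equiv\sum_{j}c_{j}\chi_{j}$ satisfies
$X^{\dag}X=1$. We define the $N\times N$ hopping matrix $T$ by
\begin{equation}
\label{eq-T}
T_{j,j+1}=T_{j+1,j}=(-1)^{j+1}t_{j},\qquad
t_{j}\equiv\frac{1}{\sqrt{Z_{j}Z_{j+1}}},
\end{equation}
with all other entries zero. Its spectrum is simple and symmetric about zero,
and it includes zero just when $N$ is odd. We call its positive eigenvalues
$\tau_{1}<\tau_{2}<\cdots<\tau_{\lfloor N/2\rfloor}$.

To relate $T$ to $H$, consider the equation $H\psi=f$, where $\psi=(u,v)$ and
$f=(f_{1},f_{2})$ are square integrable. In components, it reads
\begin{equation}
\label{eq-comp}
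(e^{W}u)'=e^{W}f_{2},\qquad(e^{-W}v)'=-e^{-W}f_{1}.
\end{equation}
The functions $u$ and $v$ are continuous and bounded, so we may define
$c_{j}=\sqrt{Z_{j}}\,e^{W(x_{j})}u(x_{j})$ for even $j$ and
$c_{j}=\sqrt{Z_{j}}\,e^{-W(x_{j})}v(x_{j})$ for odd $j$. We integrate from
$x_{j-1}$ to $x_{j+1}$, using the first of (\ref{eq-comp}) when $j$ is odd and
the second when $j$ is even. Any boundary terms at infinity vanish by
(\ref{eq-hyp}), and we find
\begin{equation}
\label{eq-constraint}
X^{\dag}f=Tc.
\end{equation}

We may also integrate (\ref{eq-comp}) within a single cell, starting from the
even endpoint for $u$ and from the odd endpoint for $v$. On $I_{j}$, define
\begin{equation}
(K_{j}g)(x)=\int_{x_{j}}^{x}dy\,\exp\left[-\int_{y}^{x}dz\,w(z)\right]g(y).
\end{equation}
Let $K$ be the operator that acts separately in each cell, as
\begin{equation}
K=\left[\begin{array}{cc}0&K_{j}\\K_{j}^{\dag}&0\end{array}\right]
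\quad(j\mbox{ even}),\qquad
K=-\left[\begin{array}{cc}0&K_{j}^{\dag}\\K_{j}&0\end{array}\right]
\quad(j\mbox{ odd}).
\end{equation}
The result of the integration is then
\begin{equation}
\label{eq-decomp}
\psi=Xc+Kf.
\end{equation}
The operator $K$ is self-adjoint. By (\ref{eq-hyp}), the kernel of $K_{j}$ lies
between zero and $b\,\theta(x-y)e^{-m(x-y)}$, and convolution with this function
has norm $b/m$. Since $K$ does not connect different cells,
\begin{equation}
\label{eq-Knorm}
\|K\|\leq\ell,
\end{equation}
no matter how many cells there are.

These steps can be reversed. For any $c$ and any square-integrable $f$, the
spinor (\ref{eq-decomp}) is square integrable and solves (\ref{eq-comp}) inside
every cell. At $x_{j}$, the component that defines $c_{j}$ is continuous and has
the prescribed value. The integration that led to (\ref{eq-constraint}) shows
that the jump in the other component is a nonzero multiple of
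$(Tc-X^{\dag}f)_{j}$. Thus (\ref{eq-constraint}) and (\ref{eq-decomp}) together
are equivalent to $H\psi=f$.

We now set $f=E\psi$, with $|E|<1/\ell$. By (\ref{eq-Knorm}), equation
(\ref{eq-decomp}) has the unique solution $\psi=(1-EK)^{-1}Xc$, and
(\ref{eq-constraint}) becomes
\begin{equation}
\label{eq-secular}
[T-G(E)]c=0,\qquad G(E)\equiv EX^{\dag}(1-EK)^{-1}X.
\end{equation}
The bound states with $|E|<1/\ell$ are in one-to-one correspondence with the
solutions of (\ref{eq-secular}), and no approximation has been made. The matrix
$G(E)$ is tridiagonal, because only $\chi_{j}$ and $\chi_{j+1}$ are nonzero in
$I_{j}$. At $E=0$, we recover the single exact zero mode that exists for odd
$N$.

For $0\leq E<1/\ell$, the bound (\ref{eq-Knorm}) and the spectral theorem give
\begin{equation}
\label{eq-Gbounds}
\frac{E}{1+\ell E}\leq G(E)\leq\frac{E}{1-\ell E},\qquad
G'(E)=X^{\dag}(1-EK)^{-2}X>0.
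\end{equation}
We shall use Weyl's inequality~\cite{ref-horn}: adding a Hermitian matrix $M$
shifts each ordered eigenvalue by an amount between the least and greatest
eigenvalues of $M$. It shows that each ordered eigenvalue of $T-G(E)$ is
continuous and strictly decreasing in $E$. Those that begin at or below zero
yield no positive levels. The one that begins at $\tau_{k}$ lies between
$\tau_{k}-E/(1-\ell E)$ and $\tau_{k}-E/(1+\ell E)$. It vanishes at most once,
and it must vanish before $E$ reaches $1/\ell$ if $\tau_{k}<1/(2\ell)$. The
zeros occur in the order of the index $k$.

It follows that $H$ has at most $\lfloor N/2\rfloor$ levels in $0<E<1/\ell$, and
that the $k$th of them, $E_{k}$, exists whenever $\tau_{k}<1/(2\ell)$. Every
level in this range satisfies
\begin{equation}
\label{eq-main}
\left|\frac{1}{E_{k}}-\frac{1}{\tau_{k}}\right|\leq\ell.
\end{equation}
This is our basic result. The relative error in replacing $E_{k}$ by $\tau_{k}$
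is at most $\ell\tau_{k}/(1-\ell\tau_{k})$ when $\ell\tau_{k}<1$, so the smallest
levels are the most accurately determined. We have not assumed that the
solitons are far apart.

The estimate can be improved by keeping one more term of $G$. We write
\begin{equation}
\label{eq-Gexp}
G(E)=E+E^{2}A+E^{3}X^{\dag}K^{2}(1-EK)^{-1}X,\qquad A\equiv X^{\dag}KX.
\end{equation}
The last term lies between zero and $\ell^{2}E^{3}/(1-\ell E)$. The diagonal of
$A$ vanishes, since $K$ exchanges the spinor components, and inserting the
definitions gives
\begin{equation}
\label{eq-beta}
A_{j,j+1}=-\beta_{j}T_{j,j+1},\qquad
\beta_{j}\equiv\int_{x_{j}}^{x_{j+1}}dx\int_{x_{j}}^{x}dy\,
e^{-2\int_{y}^{x}dz\,w}\leq\frac{m\ell^{2}d_{j}}{2}.
\end{equation}
Let $\tilde{\tau}_{k}$ be the $k$th positive eigenvalue of $T-E_{k}^{2}A$. Then
(\ref{eq-secular}), (\ref{eq-Gexp}), and Weyl's inequality imply
\begin{equation}
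\label{eq-tilde}
0\leq\tilde{\tau}_{k}-E_{k}\leq\frac{\ell^{2}E_{k}^{3}}{1-\ell E_{k}}.
\end{equation}
Since $\|A\|\leq2\max_{j}(\beta_{j}t_{j})$, another application of Weyl's
inequality yields
\begin{equation}
\label{eq-refined}
|E_{k}-\tau_{k}|\leq\ell^{2}E_{k}^{2}\left[m\max_{j}(t_{j}d_{j})+
\frac{E_{k}}{1-\ell E_{k}}\right].
\end{equation}

For the very smallest levels, a multiplicative comparison is better.
Ostrowski's theorem~\cite{ref-horn} states that, for a positive diagonal matrix
$D$, each ordered eigenvalue of $DTD$ is the corresponding eigenvalue of $T$
times a factor between the least and greatest of the $D_{jj}^{2}$. We have
$T-E_{k}^{2}A=DTD$ if we choose $D_{11}=1$ and
$D_{jj}D_{j+1,j+1}=1+E_{k}^{2}\beta_{j}$. With this choice,
$|\ln D_{jj}^{2}|\leq2E_{k}^{2}\sum_{i}\beta_{i}\leq m\ell^{2}LE_{k}^{2}$, and
(\ref{eq-tilde}) gives
\begin{equation}
\label{eq-cubic}
\left|\ln\frac{E_{k}}{\tau_{k}}\right|\leq\ell^{2}E_{k}^{2}
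\left[mL+\frac{1}{1-\ell E_{k}}\right].
\end{equation}
So in a chain of given length, the error in each level is of third order in that
same level.

We shall now make these results explicit for the $\phi^{4}$ background. In what
follows, $C$ denotes various constants that depend only on $n$, and
$B\equiv B(n,n)=\Gamma(n)^{2}/\Gamma(2n)$. Using (\ref{eq-W}), we may write
$Z_{j}=(B/\mu)(1+\delta_{j})\exp[-2(-1)^{j}W_{0}(x_{j})]$, where
\begin{eqnarray}
\label{eq-delta}
1+\delta_{j} & = & \frac{\mu}{B}\int_{x_{j-1}}^{x_{j+1}}dx\,
\left\{2\cosh\left[\frac{\mu}{2}(x-x_{j})\right]\right\}^{-2n}F_{j}(x),\\
F_{j}(x) & = & \exp\left[2n\sum_{i\neq j}(-1)^{i-j+1}h(x-x_{i})\right].
\end{eqnarray}
If $F_{j}$ were replaced by one and the integral extended over the whole line,
$\delta_{j}$ would vanish. The sums over $i<j$ and $i>j$ are again alternating,
so
\begin{equation}
0\leq F_{j}(x)-1\leq C\left[e^{-\mu(x-x_{j-1})}+e^{-\mu(x_{j+1}-x)}\right]
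\end{equation}
in the region of integration. The remaining factor in the integrand is at most
$e^{-2m|x-x_{j}|}$. Integrating these exponentials, and including the omitted
tails, we get
\begin{equation}
\label{eq-deltabound}
|\delta_{j}|\leq C(1+\gamma d)e^{-\gamma d},\qquad\gamma\equiv\min(2m,\mu).
\end{equation}
The hopping amplitudes are therefore
\begin{equation}
\label{eq-t0}
t_{j}=\frac{t_{j}^{(0)}}{\sqrt{(1+\delta_{j})(1+\delta_{j+1})}},\qquad
t_{j}^{(0)}\equiv\mu\frac{\Gamma(2n)}{\Gamma(n)^{2}}e^{-md_{j}}.
\end{equation}

Suppose that $md$ exceeds a sufficiently large constant, depending only on $n$.
Then $\tau_{k}\leq2\max_{j}t_{j}\leq Cme^{-md}<1/(4\ell)$ for every $k$, and
$t_{j}d_{j}\leq Cmde^{-md}$ for every $j$. So there are exactly $N$ levels with
$|E|<1/\ell$, and (\ref{eq-main}) and (\ref{eq-refined}) give
\begin{equation}
\label{eq-uniform}
|E_{k}-\tau_{k}|\leq Cde^{-md}\tau_{k}^{2}.
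\end{equation}
We may go further and replace $T$ by the elementary matrix $T^{(0)}$ built from
the $t_{j}^{(0)}$. One might fear that the errors in the individual amplitudes
would accumulate along the chain. They do not, because (\ref{eq-t0}) says that
$T=DT^{(0)}D$, with $D_{jj}=(1+\delta_{j})^{-1/2}$. Ostrowski's theorem,
(\ref{eq-deltabound}), and (\ref{eq-uniform}) show that the positive eigenvalues
$\tau_{k}^{(0)}$ of $T^{(0)}$ satisfy
\begin{equation}
\label{eq-explicit}
\left|\frac{E_{k}}{\tau_{k}^{(0)}}-1\right|\leq C(1+\gamma d)e^{-\gamma d},
\end{equation}
for all $k$, all $N$, and all spacings $d_{j}\geq d$.

The same argument applies to the solitons with compact cores
of~\cite{ref-lu}. There $b$ is fixed by the core, and $Z_{j}$ differs from its
value for an isolated soliton by a relative amount ${\cal O}(e^{-2md})$. The
leading-order levels found in~\cite{ref-lu} are therefore accurate to
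${\cal O}(de^{-3md})$, uniformly in $N$.

As an illustration, for $N=4$ the eigenvalues obey
$(\tau_{2}\pm\tau_{1})^{2}=t_{2}^{2}+(t_{1}\pm t_{3})^{2}$. When $d_{2}$,
$d_{1}-d_{2}$, and $d_{3}-d_{2}$ all become large, (\ref{eq-explicit}) gives
\begin{equation}
E_{1}\sim\mu\frac{\Gamma(2n)}{\Gamma(n)^{2}}e^{-m(d_{1}-d_{2}+d_{3})}.
\end{equation}
If $d_{1}+d_{3}-3d_{2}$ is large, this level is far smaller than $e^{-2md}$, so
an absolute estimate of that order would not distinguish it from zero.

We turn next to a single pair, for which (\ref{eq-secular}) can be solved
completely. We take $N=2$ in (\ref{eq-U}) and write $t=t_{1}$ and
$\beta=\beta_{1}$. Reflection about the midpoint, combined with $\sigma_{1}$,
commutes with $K$ and exchanges $\chi_{1}$ and $\chi_{2}$. So the positive level
$E_{+}$ belongs to $\Psi\equiv(\chi_{1}+\chi_{2})/\sqrt{2}$, and it solves
\begin{equation}
t=g(E)\equiv E\langle\Psi|(1-EK)^{-1}|\Psi\rangle=\sum_{p=0}^{\infty}a_{p}E^{p+1},
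\qquad a_{p}\equiv\langle\Psi|K^{p}|\Psi\rangle.
\end{equation}
Each $a_{p}$ is an iterated integral of elementary functions. For complex $E$
with $|E|<1/\ell$ and real $s$ with $|s|\leq\ell$, the real part of
$(1-Es)^{-1}$ exceeds $\frac{1}{2}$. Hence $E/g(E)$ is analytic in this disk and
has modulus less than two. By Lagrange's inversion theorem, whenever
$t<1/(2\ell)$ the exact energies are $\pm E_{+}$, with
\begin{equation}
\label{eq-series}
E_{+}=\sum_{p=1}^{\infty}\frac{t^{p}}{p!}\left.\frac{d^{p-1}}{dE^{p-1}}
\left[\frac{E}{g(E)}\right]^{p}\right|_{E=0}
=t-a_{1}t^{2}+(2a_{1}^{2}-a_{2})t^{3}+\cdots.
\end{equation}
Cauchy's estimate bounds the $p$th term by $(2\ell t)^{p}/(p\ell)$, so the series
converges geometrically. Since $a_{1}=-\beta t$ by (\ref{eq-beta}), at large
separation it reduces to
\begin{equation}
\label{eq-third}
E_{+}=t\left[1+(\beta-a_{2})t^{2}+o(t^{2})\right].
\end{equation}
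We shall evaluate $t$ and $\beta-a_{2}$ to this accuracy, as
$d\rightarrow\infty$ at fixed $m$ and $\mu$. We use the abbreviations
\begin{equation}
q\equiv e^{-\mu d},\qquad E_{0}\equiv\frac{\mu}{B}e^{-md},\qquad
S(z)\equiv\frac{\Gamma'(1+z)}{\Gamma(1+z)}-\Gamma'(1).
\end{equation}
For a positive integer $z$, $S(z)=1+\frac{1}{2}+\cdots+\frac{1}{z}$. We also note
that $E_{0}^{2}/(m\mu)=2q^{n}/(nB^{2})$.

By symmetry, $t=E_{0}/(1+\delta_{2})$. Substituting $s=e^{-\mu(x-x_{2})}$ in
(\ref{eq-delta}) gives
\begin{equation}
\label{eq-binom}
B(1+\delta_{2})=\int_{0}^{1/q}ds\,\frac{s^{n-1}(1+qs)^{2n}}{(1+s)^{2n}}
=\sum_{r=0}^{\infty}\binom{2n}{r}M_{r},
\end{equation}
where
\begin{equation}
M_{r}\equiv q^{n}\int_{0}^{1}d\sigma\,\frac{\sigma^{n+r-1}}{(q+\sigma)^{2n}}.
\end{equation}
The binomial series converges absolutely and uniformly, because $qs\leq1$ and
$n>0$. For $r>n$, the quantity $q^{-n}M_{r}$ increases to $1/(r-n)$ as
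$q\rightarrow0$, so the limit may be taken inside the sum. For $r<n$, we extend
the integral to infinity and subtract the tail. If $n$ is an integer, there is
also a logarithmic term with $r=n$. These two cases give
\begin{eqnarray}
M_{r} & = & q^{r}B(n+r,n-r)+q^{n}\left[\frac{1}{r-n}+o(1)\right]\qquad(r<n),\\
M_{n} & = & q^{n}\left[\mu d-S(2n-1)+o(1)\right].
\end{eqnarray}

It remains to sum $\binom{2n}{r}/(r-n)$ over $r\neq n$. For integer $n$, the
terms $r$ and $2n-r$ cancel, and the coefficient of $M_{n}$ is
$\binom{2n}{n}=2/(nB)$. For other $n$, we use
\begin{equation}
\sum_{r=0}^{\infty}\binom{-2z}{r}\frac{1}{r+z}=
\int_{0}^{1}d\sigma\,\frac{\sigma^{z-1}}{(1+\sigma)^{2z}}=\frac{1}{2}B(z,z),
\qquad0<z<\frac{1}{2}.
\end{equation}
The series is meromorphic for ${\rm Re}\,z<\frac{1}{2}$, so we may continue to
$z=-n$. The reflection formula for $\Gamma$ then gives
$\frac{1}{2}B(-n,-n)=-2\pi\cot(\pi n)/(nB)$. Collecting terms, we have
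\begin{equation}
\label{eq-tfinal}
t=\frac{E_{0}}{P_{n}(q)}\left\{1+\frac{E_{0}^{2}}{m\mu}[\xi_{n}+o(1)]\right\}.
\end{equation}
Here $\xi_{n}=\pi\cot(\pi n)$ for noninteger $n$, $\xi_{n}=S(2n-1)-\mu d$ for
integer $n$, and $P_{n}$ is the polynomial
\begin{equation}
\label{eq-P}
P_{n}(q)\equiv\sum_{0\leq r<n}\binom{2n}{r}
\frac{\Gamma(n+r)\Gamma(n-r)}{\Gamma(n)^{2}}q^{r}.
\end{equation}

To find $\beta-a_{2}$, we temporarily choose units with $\mu=2$, so that $m=n$,
and we put $x_{1}=0$. Let $\rho(y)=\sech^{2n}y$,
$Q(y)=\int_{y}^{\infty}dx\,\rho(x)$, and $\Omega=Q(y)+Q(-y)=2Q(0)$. By
(\ref{eq-W}), the integrand of $\beta$ is
$e^{-2n(x-y)}(1+\epsilon_{1})(1+\epsilon_{2})$, with
\begin{equation}
1+\epsilon_{1}=\left[\frac{1+e^{-2y}}{1+e^{-2x}}\right]^{2n},\qquad
1+\epsilon_{2}=\left[\frac{1+e^{-2(d-x)}}{1+e^{-2(d-y)}}\right]^{2n}.
\end{equation}
We have $0\leq\epsilon_{1}\leq Ce^{-2y}$ and
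$0\leq\epsilon_{2}\leq Ce^{-2(d-x)}$, so the term in $\epsilon_{1}\epsilon_{2}$
contributes at most $Cd^{2}e^{-\gamma d}$. The two linear terms contribute
equally, and $e^{-2n(x-y)}(1+\epsilon_{1})=\rho(x)/\rho(y)$. By monotone
convergence,
\begin{equation}
\beta=\frac{d}{2n}-\frac{1}{4n^{2}}+2\int_{0}^{\infty}dy
\left[\frac{Q(y)}{\rho(y)}-\frac{1}{2n}\right]+o(1).
\end{equation}
Since $K\chi_{1}$ and $K\chi_{2}$ occupy different spinor components,
$a_{2}=\|K\chi_{2}\|^{2}$. If we measure positions from $x_{2}$, then $\chi_{2}$
and the kernel of $K$ tend pointwise to their one-soliton forms, and both are
bounded by fixed decaying exponentials. The limit of $|K\chi_{2}|$ is
$Q(|y|)/\sqrt{\Omega\rho(y)}$, so dominated convergence gives
$a_{2}=2\int_{0}^{\infty}dy\,Q^{2}/(\Omega\rho)+o(1)$. Therefore
\begin{equation}
\label{eq-diff}
\beta-a_{2}=\frac{d}{2n}-\frac{1}{4n^{2}}+\int_{-\infty}^{\infty}dy
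\left[\frac{Q(y)Q(-y)}{\Omega\rho(y)}-\frac{1}{2n}\right]+o(1).
\end{equation}

The last integral is a trace. The functions $Q(\pm y)/\sqrt{\rho(y)}$ decay at
$y\rightarrow\pm\infty$, have Wronskian $\Omega$, and are annihilated by
\begin{equation}
{\cal H}_{\kappa}\equiv-\partial_{y}^{2}+\kappa^{2}-n(n-1)\sech^{2}y
\end{equation}
at $\kappa=n$. So the integrand in (\ref{eq-diff}) is the diagonal Green's
function of ${\cal H}_{n}$, minus that of the free operator. The Fredholm
determinant of ${\cal H}_{\kappa}$ relative to the free operator is the inverse
of the transmission amplitude at momentum $i\kappa$~\cite{ref-jost}. For this
potential, it is~\cite{ref-landau}
\begin{equation}
\det\left[{\cal H}_{\kappa}(-\partial_{y}^{2}+\kappa^{2})^{-1}\right]=
\frac{\Gamma(\kappa)\Gamma(\kappa+1)}{\Gamma(\kappa+n)\Gamma(\kappa+1-n)}.
\end{equation}
The trace is the logarithmic derivative of this expression with respect to
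$\kappa^{2}$, which at $\kappa=n$ equals $[S(n-1)+S(n)-S(2n-1)]/(2n)$. Restoring
$\mu$, we obtain
\begin{equation}
\label{eq-betafinal}
\beta-a_{2}=\frac{1}{m\mu}\left[\frac{\mu d}{2}+S(n-1)+S(n)-S(2n)+o(1)\right].
\end{equation}
In particular, $E_{+}-t\sim t^{3}d/(2m)$. This shows that the order of the error
in (\ref{eq-uniform}) cannot be improved.

We now combine (\ref{eq-third}), (\ref{eq-tfinal}), and (\ref{eq-betafinal}),
using $S(n-1)+\pi\cot(\pi n)=S(-n)$. The energies of the pair are
\begin{equation}
\label{eq-Efinal}
E_{\pm}=\pm\frac{E_{0}}{P_{n}(e^{-\mu d})}\left\{1+\frac{E_{0}^{2}}{m\mu}
\left[\Lambda_{n}+o(1)\right]\right\},\qquad
E_{0}=\mu\frac{\Gamma(2n)}{\Gamma(n)^{2}}e^{-md},
\end{equation}
where
\begin{equation}
\Lambda_{n}=\left\{
\begin{array}{ll}
\frac{1}{2}\mu d+S(-n)+S(n)-S(2n), & n\mbox{ not an integer},\\[1ex]
-\frac{1}{2}\mu d+2S(n)-\frac{3}{2n}, & n\mbox{ an integer}.
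\end{array}
\right.
\end{equation}
This includes every term through order $e^{-3md}$.

At large $d$, the variational energy of~\cite{ref-altschul} is
$E_{0}[1-2nmde^{-\mu d}+{\cal O}(e^{-\mu d})]$. Equation (\ref{eq-Efinal})
confirms the leading term, but not the correction. For $n<1$, we have $P_{n}=1$,
and the first relative correction is $+E_{0}^{2}d/(2m)$. This has the opposite
sign, and it is exponentially larger. For $n>1$, the first relative correction
is $-2n^{2}e^{-\mu d}/(n-1)$, with no factor of $d$. The two expressions agree
on the first correction only at $n=1$. For the supersymmetric mass ratio $n=2$,
we find
\begin{equation}
E_{\pm}=\pm6me^{-md}\left[1-8e^{-md}+(145-18md)e^{-2md}+o(e^{-2md})\right].
\end{equation}

Two solvable backgrounds provide checks. For rectangular solitons, matching
exponentials gives $E_{+}=m\exp(-d\sqrt{m^{2}-E_{+}^{2}})$, and the expansion of
this agrees with the $n\rightarrow0$ limit of the coefficients in
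(\ref{eq-Efinal}). For $n=1$ and $\mu=2$, adding the constant $\coth d-1$ to $U$
produces the reflectionless potential of~\cite{ref-dashen}. It has the exact
bound state $(\sech(x-x_{2}),\sech(x-x_{1}))$, with energy $1/\sinh d$ and
$\langle\sigma_{1}\rangle=d/\sinh d$. Removing the constant in first-order
perturbation theory gives $E_{+}\approx2e^{-d}[1+(1-2d)e^{-2d}]$, which again
agrees with (\ref{eq-Efinal}).

The superposition (\ref{eq-U}) solves the scalar field equation only up to terms
of order $e^{-\mu d}$, so the coefficients in (\ref{eq-P}) should be regarded as
specific to that background. However, (\ref{eq-secular}), (\ref{eq-main}),
(\ref{eq-refined}), and (\ref{eq-cubic}) apply unchanged to any improved profile
that obeys (\ref{eq-hyp}).

When the negative levels are filled, the near-zero states contribute
$V=-\sum_{k}E_{k}$ to the effective potential of the solitons. Because all the
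terms have the same sign, (\ref{eq-explicit}) determines $V$ with the same
relative accuracy as the individual levels. To that accuracy,
$V=-\sqrt{t_{1}^{2}+t_{2}^{2}}$ for three solitons, and
$V=-\sqrt{(t_{1}+t_{3})^{2}+t_{2}^{2}}$ for four. The interaction is therefore
not a sum of pair potentials, even at leading order. For equal spacing, the
eigenvalues of $T^{(0)}$ are $2E_{0}\cos[p\pi/(N+1)]$, $1\leq p\leq N$. Since our
error is uniform in $N$, we may let $N\rightarrow\infty$ first, and the energy
per soliton at large spacing is $-2E_{0}/\pi$. Adding pair potentials would have
given $-E_{0}$. These statements concern only the near-zero levels; we have not
calculated the contribution of the rest of the Dirac sea.

The results carry over to parallel planar domain walls in 3+1 dimensions. The
part of the Dirac Hamiltonian that contains the momentum ${\bf p}_{\parallel}$
along the walls anticommutes with the remainder, which consists of two copies of
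(\ref{eq-H}). So the energies are $\pm\sqrt{{\bf p}_{\parallel}^{2}+E_{k}^{2}}$,
and the $E_{k}$ are the masses of the light fermions confined to the walls. Our
method relies on integrating the zero-energy equation along a line, and it does
not settle the monopole-antimonopole problem also raised
in~\cite{ref-altschul}.

\section*{Acknowledgments}
The two-soliton problem is taken from~\cite{ref-altschul}, where it is credited
to G. 't Hooft. The description of soliton modes by a hopping matrix of the
Su-Schrieffer-Heeger type~\cite{ref-su} is well known; see, for
example,~\cite{ref-lu,ref-zhou}. The expression for $t_{j}^{2}$ as an inverse
product of two integrals is the analogue of Kramers' escape
rate~\cite{ref-kramers}. Cutting the line and rejoining it through a finite
matrix is the idea behind Krein's resolvent formula, and the use of diagonal
rescalings to control small eigenvalues follows Demmel and
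Kahan~\cite{ref-demmel}.

\end{document}
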